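\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\af}{\mathrm{af}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\hh}{\hat h}
\newcommand{\hs}{\hat s}
\newcommand{\qS}{\tilde{\mathfrak{S}}}

\title[A short proof of the Lam--Shimozono substitution formula]
{Quantum double Schubert polynomials and $k$-double Schur functions via orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Lam and Shimozono that a rational substitution turns quantum double Schubert polynomials into $k$-double Schur functions. It uses neither quantum cohomology nor the isomorphisms of Peterson and Kostant. The new ingredient is an induction driven by $n-1$ rotation identities, which come from the orthogonality of the characteristic polynomials of the corners of the Toda matrix. We also restore a twist that is missing from the original statement.
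\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a direct proof of the main theorem of Lam and Shimozono \cite[Theorem 9]{LS}, which computes the image of each quantum double Schubert polynomial under a substitution built from dual Schur functions.

The proof follows a path through the symmetric group $S_n$:
\begin{equation}\label{E:path}
\id=b_1\xrightarrow{\ \tau^{-1}\ }v_1\longrightarrow b_2\xrightarrow{\ \tau^{-2}\ }v_2\longrightarrow\dotsb\xrightarrow{\ \tau^{1-n}\ }v_{n-1}\longrightarrow b_n=w_0,
\end{equation}
where, in one-line notation,
\[
b_p=[p,\dotsc,2,1,\;p+1,\dotsc,n],\qquad v_p=[n,n-1,\dotsc,n-p+1,\;1,2,\dotsc,n-p].
\]
A labelled arrow is a rotation of the affine Dynkin diagram, and an unlabelled arrow is a sequence of divided differences. The two sides of the theorem equal $1$ at the identity, and we show that they change in the same way along every arrow. So they agree at $w_0$, from which divided differences reach every permutation. The rest of this section defines the objects and states the result.

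\subsection{Quantum double Schubert polynomials}
Fix $n\ge2$ and put $k=n-1$. Let $S=\C[a_1,\dotsc,a_n]/(a_1+\dotsb+a_n)$, with the subscripts of the $a_i$ read modulo $n$. The group $S_n$ acts by $w(a_i)=a_{w(i)}$ and fixes the variables $x,q,y,z$ below. Let $c\in S_n$ be the cycle $i\mapsto i+1 \bmod n$, and put
\begin{equation}\label{E:A}
A_i=(a_i-a_{i+1})^{-1}(s_i-1).
\end{equation}
Let $C_p$ be the tridiagonal matrix with diagonal $x_1,\dotsc,x_p$, superdiagonal $-1,\dotsc,-1$ and subdiagonal $q_1,\dotsc,q_{p-1}$. The polynomials $\qS_w\in S[x;q]$ of \cite{KM,CF}, indexed by $w\in S_n$, are given by
\begin{equation}\label{E:qS}
\qS_{w_0}=\prod_{p=1}^{n-1}\det(C_p-a_{n-p}),\qquad \qS_{s_iw}=A_i\qS_w\quad\text{if } s_iw<w.
\end{equation}

\subsection{Molev's dual Schur functions}
Let $K$ be the fraction field of the ring of symmetric series in $y_1,y_2,\dotsc$ over $S$. Put
\[
H(z)=\prod_{l\ge1}(1-zy_l)^{-1},\qquad u_i=H(a_i)\in K.
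\]
The dual Schur functions $\hs_\la=\hs_\la(y\|a)$ of \cite{Mo} are given by
\begin{equation}\label{E:dual}
\sum_{r\ge0}\hh_r\,(z-a_1)(z-a_0)\dotsm(z-a_{2-r})=\frac{H(z)}{u_1},\qquad
\hs_\la=\det\bigl(c^{\,l-1}(\hh_{\la_i-i+l})\bigr)_{1\le i,l\le p},
\end{equation}
where $\hh_r=0$ for $r<0$ and $p\ge\ell(\la)$ is arbitrary. The term of lowest degree in $y$ of $\hs_\la$ is the Schur function $s_\la(y)$, so $\hs_\la\neq0$.

\subsection{Affine permutations and $k$-double Schur functions}\label{SS:affine}
Let $W_e$ be the group of bijections $v:\Z\to\Z$ with $v(i+n)=v(i)+n$. It contains $S_n$, the rotation $\tau:i\mapsto i+1$, and for $\mu\in\Z^n$ the translation $t_\mu$ sending $i$ to $i+n\mu_i$ for $1\le i\le n$. We have
\[
W_e=S_n\ltimes\Z^n=\langle\tau\rangle\ltimes W_\af,\qquad W_\af=\langle s_i\mid i\in\Z/n\Z\rangle,\qquad \tau s_i\tau^{-1}=s_{i+1}.
\]
The length function of $W_\af$ extends by $\ell(\tau^dv)=\ell(v)$. With $\omega_p=(1^p,0^{n-p})$ one has $\tau^{-p}=c^{-p}t_{-\omega_p}$ for $0\le p\le n$.

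Since $w(u_i)=u_{w(i)}$, the action of $S_n$ on $K$ extends to an additive action of $W_e$ in which $t_\mu$ is multiplication by $\prod_iu_i^{-\mu_i}$. In particular
\begin{equation}\label{E:tau}
\tau^{-d}f=u_0u_{-1}\dotsm u_{1-d}\cdot c^{-d}(f)\qquad (f\in K,\ d\ge0).
\end{equation}

Call $v\in W_e$ \emph{Grassmannian} if $v(1)<\dotsb<v(n)$, that is, if $v$ is the shortest element of $vS_n$. The Grassmannian elements of $W_\af$ are indexed by the partitions $\la$ with $\la_1\le k$: they are $w^\af_\la=\dotsm\rho_2\rho_1$, where $\rho_i=s_{\la_i-i}\dotsm s_{2-i}s_{1-i}$. The same partitions index the $k$-double Schur functions $s^{(k)}_\la(y\|a)$ of \cite{LS13}, which specialize to the $k$-Schur functions at $a=0$. Their characterization is recalled in \S\ref{SS:kdouble}. As in \cite{LS}, a superscript $\omega\eta$ denotes the automorphism $s_\la(y)\mapsto s_{\la^t}(y)$, $a_i\mapsto-a_{1-i}$.

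For $w\in S_n$ let $\Des(w)=\{i\mid w(i)>w(i+1)\}$ and $\maj(w)=\sum_{i\in\Des(w)}i$. The partition $\la(w)$ of \cite[\S6]{LS12} is the one for which
\begin{equation}\label{E:law}
w\,t_{-\sum_{i\in\Des(w)}\omega_i}=\tau^{-\maj(w)}\,w^\af_{\la(w)}.
\end{equation}

\subsection{Main theorem}
Let $R_i=(i^{\,n-i})$, and let $R_i'$ be $R_i$ without its corner cell. Put
\[
D_i=\tau^{-i}\hs_{(R_i)^t}\quad(0\le i\le n),\qquad D_i'=\tau^{-i}\hs_{(R_i')^t}\quad(0<i<n),\qquad D_n'=0.
\]
Thus $D_0=1$, $D_n=u_1\dotsm u_n$, and every $D_i$ is nonzero.

\begin{theorem}\label{T:main}
Let $\Phi:S[x_1,\dotsc,x_n;q_1^{\pm1},\dotsc,q_{n-1}^{\pm1}]\to K$ be the $S$-algebra homomorphism
\[
x_1+\dotsb+x_i\mapsto a_1+\dotsb+a_i+\frac{D_i'}{D_i},\qquad q_i\mapsto\frac{D_{i-1}D_{i+1}}{D_i^2}.
\]
Then for every $w\in S_n$,
\begin{equation}\label{E:main}
\Phi(\qS_w)=\frac{\tau^{-\maj(w)}\bigl(s^{(k)}_{\la(w)}(y\|a)^{\omega\eta}\bigr)}{\prod_{i\in\Des(w)}D_i}.
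\end{equation}
Moreover, if $\la_1\le k$ and $w^\af_\la=wt_\mu$ with $w\in S_n$, then
\begin{equation}\label{E:main2}
s^{(k)}_\la(y\|a)^{\omega\eta}=\Phi\Bigl(\qS_w\prod_{i=1}^{n-1}q_i^{\mu_1+\dotsb+\mu_i}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}\label{R:twist}
The statement printed in \cite[Theorem 9]{LS} omits the operators $\tau^{-d}$, which become trivial at $a=0$. They are present in the proof given there. By \cite[Lemma 16, Proposition 27]{LS}, the minors that define the substitution correspond to our $D_i$ and $D_i'$, up to a common factor that cancels. So $\Phi$ is the map constructed in \cite{LS}, and \eqref{E:main2} is its description by Peterson's correspondence of Schubert classes.

The operators cannot be dropped. Take $n=3$ and $w=[3,1,2]$, so that $\qS_w=(x_1-a_1)(x_1-a_2)-q_1$ and $\la(w)=\varnothing$. The untwisted statement would give
\[
\hh_1^2+(a_1-a_2)\hh_1\hh_2=\hh_2+\hs_{(1,1)}.
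\]
With a single variable $y$ we have $\hh_1=y/(1-a_3y)$, $\hh_2=y\hh_1/(1-a_2y)$ and $\hs_{(1,1)}=0$. The coefficients of $y^3$ on the two sides then differ by $a_1-2a_2+a_3\ne0$.
\end{remark}

\subsection{Comments}
The proof in \cite{LS} combines Kim's presentation of equivariant quantum cohomology, the theorem that the $\qS_w$ represent Schubert classes \cite{AC,LS14}, Kostant's solution of the Toda lattice, an explicit form of the Ginzburg--Peterson centralizer isomorphism, and Peterson's isomorphism \cite{P}. The last of these is proved from the equivariant quantum Chevalley formula in \cite{LS10} and by Gromov--Witten theory in \cite{Ch}. None of these results is used here. Apart from definitions, Newton interpolation and standard facts on Coxeter groups and divided differences, we quote only the characterization of $k$-double Schur functions in Theorem \ref{T:kdouble}, which involves nothing quantum.

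The closest earlier argument is that of Ikeda, Iwao, Naito and Yamaguchi \cite{IINY} for the $K$-theoretic analogue. They too let the substitution intertwine two actions of Demazure operators. They then appeal to the action of all the affine Demazure operators on Schubert classes in quantum $K$-theory, and to the theorem that quantum double Grothendieck polynomials represent those classes. The path \eqref{E:path} makes such input unnecessary: affine symmetry is needed for only $n-1$ permutations, and for these the polynomials are explicit products.

Several ingredients are known, and we include their short proofs. Producing Schubert functions by applying affine divided differences to $1$ is the approach of \cite{ISY,IIS}. The factorization and rotation properties in \S\ref{SS:ratios} go back to \cite{P,CMP,CP}; see also \cite[\S2]{LS}, and \cite{IKN} for the same ratios in $K$-theory. Section \ref{S:orth} is the classical relation between Hankel determinants, orthogonal polynomials and tridiagonal matrices \cite{Sz}, which underlies Moser's solution of the Toda lattice \cite{Mos}. Lemma \ref{L:b} is the known stability of $\qS_w$ (see \cite{LS14}), and Lemma \ref{L:v} is related to Christoffel's formula for a modified weight \cite{Sz}.

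\section{Extended affine divided differences}\label{S:nilHecke}

\subsection{The elements $j_v$}
Formula \eqref{E:A} defines an operator $A_i$ on $K$ for every $i\in\Z/n\Z$, and $\tau A_i\tau^{-1}=A_{i+1}$. Conjugating the usual relations among $A_1,\dotsc,A_{n-1}$ by powers of $\tau$ shows that the $A_i$ square to zero and satisfy the braid relations. For $v=\tau^ds_{i_1}\dotsm s_{i_r}$ with $r=\ell(v)$ we may therefore put
\[
A_v=\tau^dA_{i_1}\dotsm A_{i_r},\qquad j_v=A_v(1)\in K.
\]
The product $A_vA_{v'}$ is $A_{vv'}$ if the lengths add, and is zero otherwise. In particular $j_{\tau^dv}=\tau^dj_v$. Since $A_i(1)=0$ for $0<i<n$, we have $j_v=0$ unless $v$ is Grassmannian.

We call an element of $K$ \emph{invariant} if it is fixed by $S_n$. Multiplication by an invariant commutes with the action of $W_e$, hence with every $A_v$.

\subsection{The $k$-double Schur functions}\label{SS:kdouble}
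For $v\in W_\af$, substitute $s_i=1+(a_i-a_{i+1})A_i$ in a reduced word and move the scalars to the left. This gives the Kostant--Kumar expansion \cite{KK}
\begin{equation}\label{E:KK}
v=\sum_{v'\le v}\xi^{v'}(v)A_{v'},\qquad \xi^{v'}(v)\in S,\quad \xi^v(v)\ne0,
\end{equation}
whose coefficients are the localizations of the Schubert classes.

\begin{theorem}[\cite{LS13}]\label{T:kdouble}
If $v=t_\nu w\in W_\af$ with $w\in S_n$, then
\[
\prod_{i=1}^nu_i^{-\nu_i}=\sum_{\la_1\le k}\xi^{w^\af_\la}(v)\,s^{(k)}_\la(y\|a)^{\omega\eta}.
\]
\end{theorem}

This is the main theorem of \cite{LS13} in our notation. That theorem says that the $s^{(k)}_\la(y\|a)$ are dual to a basis $\tilde F_\la$ with $\epsilon_v(\tilde F_\la)=\xi^{w^\af_\la}(v)$. Here $\epsilon_v$ is the algebra homomorphism sending the $r$-th power sum to $\sum_i\nu_ia_{1-i}^r$ \cite[\S4.5]{LS13}. By the Cauchy identity, $\epsilon_v$ is the pairing with $\prod_iH(a_{1-i})^{\nu_i}$. Finally, $\omega\eta$ takes $H(a_{1-i})$ to $u_i^{-1}$, and takes the simple roots $a_{-i}-a_{1-i}$ used in \cite{LS13} to $a_i-a_{i+1}$.

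\begin{lem}\label{L:j}
We have $j_{w^\af_\la}=s^{(k)}_\la(y\|a)^{\omega\eta}$. In particular $j_v\ne0$ for every Grassmannian $v\in W_e$.
\end{lem}

\begin{proof}
Applying \eqref{E:KK} to $1$ shows that the $j_{w^\af_\la}$ satisfy the linear equations of Theorem \ref{T:kdouble}. As $v$ runs over the Grassmannian elements of $W_\af$, these form a triangular system with nonzero diagonal.
\end{proof}

\subsection{Ratios indexed by $S_n$}\label{SS:ratios}
For $w\in S_n$ we have $wt_\mu(i)=w(i)+n\mu_i$. So $wt_\mu$ is Grassmannian exactly when $\mu_1\le\dotsb\le\mu_n$, with $\mu_i<\mu_{i+1}$ for $i\in\Des(w)$. In that case the length formula $\ell(v)=\sum_{1\le i<l\le n}\bigl|\lfloor(v(l)-v(i))/n\rfloor\bigr|$ of \cite[\S8.3]{BB} reads
\begin{equation}\label{E:length}
\ell(wt_\mu)=\sum_{i<l}(\mu_l-\mu_i)-\ell(w).
\end{equation}

\begin{lem}\label{L:factor}
If $\nu$ is weakly increasing, then $j_{t_\nu}$ is invariant, and $j_{wt_{\mu+\nu}}=j_{wt_\mu}\,j_{t_\nu}$ whenever $wt_\mu$ is Grassmannian.
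\end{lem}

\begin{proof}
Let $0<i<n$. If $\nu_i<\nu_{i+1}$, then $\ell(s_it_\nu)<\ell(t_\nu)$ by \eqref{E:length}. If $\nu_i=\nu_{i+1}$, then $s_it_\nu=t_\nu s_i$ is not Grassmannian. In both cases $A_ij_{t_\nu}=0$, so $j_{t_\nu}$ is invariant. By \eqref{E:length} the lengths of $wt_\mu$ and $t_\nu$ add. Hence $j_{wt_{\mu+\nu}}=A_{wt_\mu}(j_{t_\nu})=j_{t_\nu}A_{wt_\mu}(1)$.
\end{proof}

By the lemma, the ratio
\[
\sigma_w=j_{wt_\mu}/j_{t_\mu}\qquad(w\in S_n)
\]
is the same for all $\mu$ such that $wt_\mu$ is Grassmannian. Put $J_p=j_{t_{-\omega_p}}$.

\begin{prop}\label{P:affine}
We have
\[
\sigma_\id=1,\qquad \sigma_{s_iw}=A_i\sigma_w\quad(s_iw<w),\qquad \sigma_{v_p}=J_p^{-1}\,\tau^{-p}\sigma_{b_p}\quad(1\le p\le n).
\]
\end{prop}

\begin{proof}
The first identity is clear. Take $\mu$ strictly increasing. If $s_iw<w$, then $\ell(s_iwt_\mu)=\ell(wt_\mu)+1$ by \eqref{E:length}, which gives the second. Since $v_p=c^{-p}b_p$ and $b_p$ commutes with $t_{-\omega_p}$, we have $v_pt_{\mu-\omega_p}=\tau^{-p}b_pt_\mu$. Thus $j_{v_pt_{\mu-\omega_p}}=\tau^{-p}j_{b_pt_\mu}$. Dividing by $j_{t_{\mu-\omega_p}}=J_p\,j_{t_\mu}$ gives the third.
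\end{proof}

\section{Orthogonal polynomials}\label{S:orth}
In this section we identify the image under $\Phi$ of $\det(C_p-z)$.

\subsection{Dual Schur functions as moment determinants}
For a function $F$ on $\{a_1,\dotsc,a_n\}$ and integers $i,m$ with $m-i<n$, write
\[
F[i,m]=\sum_{r=i}^m\frac{F(a_r)}{\prod_{i\le l\le m,\ l\ne r}(a_r-a_l)}
\]
for its divided difference at $a_i,\dotsc,a_m$. This is zero if $i>m$. Define a $K$-linear functional $L$ on $K[z]$ and monic polynomials $f_i$, $g_m$ by
\[
L(P)=(HP)[1,n],\qquad f_i=\prod_{1\le l<i}(z-a_l),\qquad g_m=\prod_{m<l\le n}(z-a_l).
\]
The moments $L(z^r)$ are invariant. Cancelling factors term by term gives
\begin{equation}\label{E:restrict}
L(f_i\,g_mP)=(HP)[i,m]\qquad(1\le i,m\le n).
\end{equation}
For $F_1,\dotsc,F_p\in K[z]$ put $\Delta(F_1,\dotsc,F_p)=\det\bigl(L(F_iz^{p-l})\bigr)_{1\le i,l\le p}$.

\begin{lem}\label{L:Hankel}
For $1\le p\le n$,
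\[
D_p=\Delta(1,z,\dotsc,z^{p-1}),\qquad D_p'=\Delta(1,z,\dotsc,z^{p-2},f_{p+1}).
\]
\end{lem}

\begin{proof}
Newton's interpolation formula applied to \eqref{E:dual} gives $\hh_r=H[1-r,1]/u_1$ for $r<n$. Let $m=n-p$ and $\la\subseteq(m^p)=(R_p)^t$. The $(i,l)$ entry of the determinant in \eqref{E:dual} is then $H[i-\la_i,l]/u_l$. By \eqref{E:tau}, $\tau^{-p}$ shifts all subscripts by $m$ and clears the denominators. Hence
\[
\tau^{-p}\hs_\la=\det\bigl(H[m+i-\la_i,\,m+l]\bigr)=\det\bigl(L(f_{m+i-\la_i}\,g_{m+l})\bigr).
\]
As $g_{m+l}$ is monic of degree $p-l$, column operations replace it by $z^{p-l}$. So $D_p=\Delta(f_1,\dotsc,f_p)$ and $D'_p=\Delta(f_1,\dotsc,f_{p-1},f_{p+1})$. The latter holds for $p=n$ as well, because $f_{n+1}$ vanishes at every $a_l$. Row operations finish the proof.
\end{proof}

\subsection{The three-term recurrence}
Let $P_p(z)=\Phi(\det(C_p-z))\in K[z]$, with $P_0=1$.

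\begin{prop}\label{P:orth}
The elements $D_i$, $\Phi(x_i)$ and $\Phi(q_i)$ are invariant. If $0\le p<n$ and $g\in K[z]$ is monic of degree $p$, then
\begin{equation}\label{E:norm}
L(gP_p)=D_{p+1}/D_p.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{L:Hankel}, $D_p$ is a determinant of moments. So it is invariant, and so is each $\Phi(q_i)$. Since $D_p\ne0$, the form $(F,G)\mapsto L(FG)$ is nondegenerate on polynomials of degree less than $p$. Hence for $0\le p\le n$ there is a unique monic $\pi_p$ of degree $p$ with $L(z^r\pi_p)=0$ for $0\le r<p$. By uniqueness its coefficients are invariant.

For $p<n$ we have $D_{p+1}=\Delta(1,\dotsc,z^{p-1},\pi_p)$, and only the first entry of the last row can be nonzero. Therefore
\begin{equation}\label{E:pinorm}
L(z^p\pi_p)=(-1)^pD_{p+1}/D_p.
\end{equation}
Likewise $D_p'=\Delta(1,\dotsc,z^{p-2},f_{p+1}-\pi_p)$ for $1\le p\le n$, so $D_p'/D_p$ is the coefficient of $z^{p-1}$ in $f_{p+1}-\pi_p$. That is,
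\begin{equation}\label{E:sub}
\pi_p=z^p-\Phi(x_1+\dotsb+x_p)\,z^{p-1}+\dotsb.
\end{equation}
In particular each $\Phi(x_i)$ is invariant.

For $0<p<n$ consider
\[
\pi_{p+1}-\bigl(z-\Phi(x_{p+1})\bigr)\pi_p-\Phi(q_p)\,\pi_{p-1}.
\]
It has degree less than $p$ by \eqref{E:sub}. It is orthogonal to $z^r$ for $r<p-1$ by construction, and to $z^{p-1}$ by \eqref{E:pinorm} and the definition of $\Phi(q_p)$. So it is zero. Thus the $\pi_p$ satisfy the recurrence of the tridiagonal determinants $\Phi(\det(z-C_p))$, with the same initial values $\pi_0=1$ and $\pi_1=z-\Phi(x_1)$. Hence $P_p=(-1)^p\pi_p$, and \eqref{E:norm} follows from \eqref{E:pinorm}.
\end{proof}

\section{Two product formulae}\label{S:products}
Put $\phi_w=\Phi(\qS_w)$. By Proposition \ref{P:orth}, $\Phi$ commutes with the action of $S_n$, so \eqref{E:qS} gives
\begin{equation}\label{E:phiA}
\phi_{s_iw}=A_i\phi_w\qquad(s_iw<w).
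\end{equation}
We compute $\phi_{b_p}$ and $\phi_{v_p}$ by descending induction on $p$, starting from $b_n=v_n=w_0$. The first computation uses only the leading terms of the $P_i$, and the second only their orthogonality.

\begin{lem}\label{L:b}
For $1\le p\le n$ we have $\phi_{b_p}=\prod_{i=1}^{p-1}P_i(a_{p-i})$.
\end{lem}

\begin{proof}
Let $Q_i(z)=\det(C_i-z)$, which has leading term $(-z)^i$. We show that $\qS_{b_p}=\prod_{i<p}Q_i(a_{p-i})$, treating $a_1,\dotsc,a_n$ as independent variables. For $p=n$ this is \eqref{E:qS}. Assume it for $p+1$, and for $0\le l\le p$ put
\[
G_l=A_l\dotsm A_1\bigl(Q_p(a_1)Q_{p-1}(a_2)\dotsm Q_{p-l}(a_{l+1})\bigr).
\]
Since $b_p=s_p\dotsm s_1b_{p+1}$ and the length drops by $p$, we have $\qS_{b_p}=G_p$. Regard $G_l$ as a polynomial $G_l(a_{l+1})$ in its last variable. Then
\[
G_l(a_{l+1})=\frac{G_{l-1}(a_{l+1})\,Q_{p-l}(a_l)-G_{l-1}(a_l)\,Q_{p-l}(a_{l+1})}{a_l-a_{l+1}}.
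\]
By induction on $l$, its leading term is $Q_{p-1}(a_1)\dotsm Q_{p-l}(a_l)\,(-a_{l+1})^{p-l}$, because the first product in the numerator has degree $p-l+1$ in $a_{l+1}$ and the second has degree $p-l$. For $l=p$ the degree is zero, so $G_p=Q_{p-1}(a_1)\dotsm Q_1(a_{p-1})$.
\end{proof}

\begin{lem}\label{L:v}
For $1\le p\le n$ we have
\[
\phi_{v_p}=\frac{u_{n-p+1}\dotsm u_n}{D_p}\prod_{i=1}^{p-1}P_i(a_{n-i}).
\]
\end{lem}

\begin{proof}
For $p=n$ this is \eqref{E:qS}, because $D_n=u_1\dotsm u_n$. Assume it for $p+1$, and put $m=n-p$ and $F=HP_p$. Then
\[
\phi_{v_{p+1}}=F(a_m)\,B,\qquad\text{where}\quad B=\frac{u_{m+1}\dotsm u_n}{D_{p+1}}\prod_{i=1}^{p-1}P_i(a_{n-i})
\]
is fixed by $s_1,\dotsc,s_{m-1}$. We have $v_p=s_1\dotsm s_{m-1}v_{p+1}$, and the length drops by $m-1$. Since $w(F(a_l))=F(a_{w(l)})$ for $w\in S_n$, the recursion for divided differences reads $A_i\bigl(F[i+1,m]\bigr)=F[i,m]$ for $1\le i<m$. Therefore
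\[
\phi_{v_p}=A_1\dotsm A_{m-1}\bigl(F(a_m)\bigr)\,B=F[1,m]\,B=L(g_mP_p)\,B=\frac{D_{p+1}}{D_p}\,B
\]
by \eqref{E:phiA}, \eqref{E:restrict} and \eqref{E:norm}, as $g_m$ is monic of degree $p$.
\end{proof}

Comparing the two lemmas by means of \eqref{E:tau}, we obtain
\begin{equation}\label{E:phirot}
\phi_\id=1,\qquad \phi_{v_p}=D_p^{-1}\,\tau^{-p}\phi_{b_p}\quad(1\le p\le n).
\end{equation}

\section{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $w\le_Lv$ for the left weak order on $S_n$: it means that $w$ is reached from $v$ by left multiplications by simple reflections, each lowering the length. Equivalently, every pair $i<l$ with $w(i)>w(l)$ also has $v(i)>v(l)$ \cite[\S3.1]{BB}. For $v_p$ these inversions are the pairs $i<l$ with $i\le p$, and for $b_{p+1}$ they are the pairs $i<l\le p+1$. Hence $b_{p+1}\le_Lv_p$.

We show by induction that $\phi_{b_p}=\sigma_{b_p}$. For $p=1$ both sides are $1$. Suppose it holds for some $p<n$. By \eqref{E:phirot} and Proposition \ref{P:affine},
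\[
\phi_{v_p}=\gamma\,\sigma_{v_p},\qquad\text{where }\gamma=J_p/D_p.
\]
The factor $\gamma$ is invariant, and the two families obey the same divided difference recursion. So $\phi_w=\gamma\sigma_w$ for all $w\le_Lv_p$. Taking $w=\id$ gives $\gamma=1$, that is, $J_p=D_p$. Taking $w=b_{p+1}$ then completes the induction.

Since $b_n=w_0$, the same recursion gives $\phi_w=\sigma_w$ for all $w\in S_n$. In other words,
\begin{equation}\label{E:final}
\Phi(\qS_w)=j_{wt_\mu}/j_{t_\mu}\qquad\text{whenever $wt_\mu$ is Grassmannian.}
\end{equation}
Take $\mu=-\sum_{i\in\Des(w)}\omega_i$. By Lemma \ref{L:factor} the denominator is $\prod_{i\in\Des(w)}J_i=\prod_{i\in\Des(w)}D_i$. By \eqref{E:law} and Lemma \ref{L:j} the numerator is $\tau^{-\maj(w)}\bigl(s^{(k)}_{\la(w)}(y\|a)^{\omega\eta}\bigr)$. This proves \eqref{E:main}.

Finally, by Lemma \ref{L:factor} the map $\mu\mapsto j_{t_\mu}$ on weakly increasing vectors extends to a homomorphism $\Z^n\to K^\times$. It sends $-\omega_i$ to $D_i$ for $0\le i\le n$; for $i=n$ this is because $t_{-\omega_n}=\tau^{-n}$. So it sends the simple coroot $\alpha_i^\vee=2\omega_i-\omega_{i-1}-\omega_{i+1}$ to $\Phi(q_i)$. If $wt_\mu=w^\af_\la$, then $\mu$ has sum zero, so $\mu=\sum_{i<n}(\mu_1+\dotsb+\mu_i)\alpha_i^\vee$. Now \eqref{E:final} and Lemma \ref{L:j} give \eqref{E:main2}.
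\end{proof}

\end{document}
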